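\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Sp{{\bf S}}
\def\Hy{{\bf H}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\p{\partial}
\def\la{\lambda}

\begin{document}

\title[Sharp lifespan for critical damped wave equations]
{Sharp Lifespan for Critical Semilinear Wave Equations with Damping in and beyond the Scattering Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_{tt}-\Delta_gu+a(t)u_t=|u|^p$ in $\R^n$, $n\ge2$, at the Strauss exponent, with compactly supported data of size $\e$. The damping may change sign and need not be integrable. For long-range metrics without symmetry and nontrivial data of any sign, the lifespan satisfies
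\[
\int_0^{T_\e}\exp\Big(-\frac{p(p-1)}2\int_0^ta(s)\,ds\Big)\frac{dt}{1+t}\le K\e^{-p(p-1)} .
\]
For the flat metric and regular damping we prove a matching existence theorem in every dimension. This gives a necessary and sufficient condition on $a$ for small data blow-up. When $a=0$, it gives the conjectured bound $T_\e\ge\exp(c\e^{-p(p-1)})$ for nonradial data in the remaining dimensions $n\ge9$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lifespan of small solutions to critical semilinear wave equations with variable coefficients and time-dependent damping. The spatial operator is
\[
\Delta_g=\frac1{m(x)}\sum_{i,j=1}^n\p_{x_i}m(x)g^{ij}(x)\p_{x_j},
\]
where $g=(g^{ij})$ is symmetric and uniformly positive definite, and $\inf m>0$. Both divergence form and Laplace--Beltrami operators are of this type. We assume that $g=g_1+g_2$, with $g_1\in C^\infty$ and $g_2,m\in C^1$, and that for some $\alpha\in(0,1)$
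\begin{equation}\label{g}
|\nabla^k(g_1-I)|=O(|x|^{-\alpha-k})\quad(k=0,1,2),\qquad
|g_2|+|\nabla g_2|+|\nabla m|=O(|x|^{-1-\alpha})
\end{equation}
as $|x|\to\infty$. Of the damping $a\in C([0,\infty))$ we require that for every $\delta>0$ there is $C_\delta$ with
\begin{equation}\label{a}
\Big|\int_s^ta(r)\,dr\Big|\le\delta\log\frac{1+t}{1+s}+C_\delta,\qquad 0\le s\le t.
\end{equation}
This holds if $a$ has a bounded primitive, in particular in the scattering case $a\in L^1$. It also holds if $ta(t)\to0$.

Let $n\ge2$ and let $p=p_0(n)$ be the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2=0$. The problem is
\begin{equation}\label{main}
u_{tt}-\Delta_gu+a(t)u_t=|u|^p,\qquad u|_{t=0}=\e u_0,\quad u_t|_{t=0}=\e u_1 .
\end{equation}
Let $d_g$ be the distance of the metric $(g^{ij})^{-1}$, and let the data be supported in $\{d_g(x,0)\le R\}$. A \emph{solution} on $[0,T)$ is a weak solution such that
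\begin{equation}\label{support}
(u,u_t)\in C([0,T),H^1\times L^2),\qquad {\rm supp}\,u\subset\{d_g(x,0)\le t+R\}.
\end{equation}
The lifespan $T_\e$ is the supremum of all $T$ for which a solution exists.

We first recall what is known for $\Delta_g=\Delta$ and $a=0$. Blow-up at $p=p_0(n)$ is due to Schaeffer \cite{Sch} for $n=2,3$, and to Yordanov and Zhang \cite{YZ} and Zhou \cite{Z} for $n\ge4$. The conjectured lifespan is
\begin{equation}\label{conj}
\exp(c\e^{-p(p-1)})\le T_\e\le\exp(K\e^{-p(p-1)}).
\end{equation}
Zhou proved this for $n=2,3$; see \cite{LW2} for the history. For $n\ge4$, Takamura and Wakasa \cite{TW} obtained the upper bound for nonnegative data. Lindblad and Sogge \cite{LS} obtained the lower bound when $n\le8$ or the data are radial. To our knowledge, the lower bound for general data has remained open for $n\ge9$.

For $0\le a\in L^1$, Lai and Takamura \cite{LT} treated subcritical powers. Wakasa and Yordanov \cite{WY2}, building on \cite{WY1}, proved the upper bound in (\ref{conj}) for such $a$, nonnegative data and exponentially small $g-I$. Liu and Wang \cite{LW2} removed the sign condition on $a$ and allowed exponentially small perturbations of radial long-range metrics. They asked whether polynomial decay is enough \cite[Remark 1.2]{LW2}. The lower bound with integrable damping is known for $n=4$ \cite{LW1}. For the flat metric with damping and potential depending on $x$, see Ikeda, Tu and Wang \cite{ITW}.

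Just outside the scattering case lies the coefficient
\begin{equation}\label{log}
a(t)=\frac{\mu}{(e+t)\log(e+t)} .
\end{equation}
Nunes do Nascimento and Palmieri \cite{NP} have recently shown critical blow-up for it when $\Delta_g=\Delta$, the data are nonnegative and $0<\mu<1/(p(p-1))$.

Our purpose is to show that the lifespan is governed by one integral. Set
\[
M(t)=\exp\Big(\frac12\int_0^ta(s)\,ds\Big),\qquad
\Lambda(T)=\int_0^TM(t)^{-p(p-1)}\frac{dt}{1+t}.
\]

\begin{thm}\label{thm1}
Let $n\ge2$, $p=p_0(n)$, and assume (\ref{g}) and (\ref{a}). Let $(u_0,u_1)\in H^1\times L^2$ be compactly supported and different from $(0,0)$. Suppose that either

(i) $u_0\ge0$ and $u_1\ge0$, or

(ii) $g_2=0$ and $m\in C^\infty$, with no condition on the sign of the data.

\noindent Then there are $\e_0,K>0$ such that
\begin{equation}\label{upper}
\Lambda(T_\e)\le K\e^{-p(p-1)}\quad\text{for }0<\e\le\e_0 .
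\end{equation}
In particular, $T_\e<\infty$ if $\Lambda(\infty)=\infty$, and the upper bound in (\ref{conj}) holds if $a$ has a bounded primitive. In case (i), $\e_0$ may be chosen arbitrarily.
\end{thm}

\begin{thm}\label{thm2}
Let $n\ge2$, $p=p_0(n)$, $\Delta_g=\Delta$ and $u_0,u_1\in C_0^\infty(\R^n)$. Suppose that either

(i) $a\in C^1$, and $ta(t)\to0$, $t^2a'(t)\to0$ as $t\to\infty$, or

(ii) $a\in C\cap L^1$ and the data are radial.

\noindent Then there are $\e_0,c>0$ such that $T_\e\ge T$ whenever $0<\e\le\e_0$ and $\Lambda(T)\le c\e^{-p(p-1)}$.
\end{thm}

\begin{cor}
In the setting of Theorem \ref{thm2}, let the data be nontrivial and $\e$ be small. Then $T_\e<\infty$ if and only if $\Lambda(\infty)=\infty$, and in that case
\[
c\e^{-p(p-1)}\le\Lambda(T_\e)\le K\e^{-p(p-1)}.
\]
\end{cor}

\begin{rem}
Thus (\ref{conj}) holds for all $n\ge2$ and all nontrivial $C_0^\infty$ data when $a=\mu(1+t)^{-\beta}$ with $\beta>1$ and $\mu\in\R$, including $\mu=0$. For (\ref{log}) the exact threshold is $\mu_*=2/(p(p-1))$, twice the value reached in \cite{NP}:
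\[
\log T_\e\approx\e^{-2/(\mu_*-\mu)}\ \ (\mu<\mu_*),\qquad
\log\log T_\e\approx\e^{-p(p-1)}\ \ (\mu=\mu_*),\qquad
T_\e=\infty\ \ (\mu>\mu_*).
\]
\end{rem}

\begin{rem}
Theorem \ref{thm1} contains the main theorem of \cite{WY2} and answers the question of \cite{LW2} at the critical power. No nontrapping condition is needed. We do not prove lower bounds for variable coefficients, or for nonradial data when $a$ is merely integrable.
\end{rem}

The proof of Theorem \ref{thm1} uses positive solutions of $\Delta_g\vp=\la^2\vp$, as in \cite{YZ,WY1,WY2,LW2}. We construct them from barriers, as was done for potentials in \cite{ITW}, with a phase that solves the eikonal equation. The argument ends with a first order differential inequality of the type used in \cite{ISW}. Data of arbitrary sign are handled by a uniqueness theorem at infinity.

Theorem \ref{thm2} rests on a dyadic endpoint form of the weighted Strichartz estimate of Georgiev, Lindblad and Sogge \cite{GLS}, which we prove in Tataru's hyperbolic coordinates \cite{Ta}. Finite propagation speed and one angular derivative make the dyadic pieces summable. Related logarithmic thresholds occur for undamped equations with modified nonlinearities \cite{CR,WZ}.

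\section{Test Functions}

Implicit constants never depend on $\e$ or $T$. Put $\rho=(n-1)/2$ and $\kappa=\rho-1/p>0$. The equation for $p$ gives
\begin{equation}\label{id}
\rho(p-1)=1+\frac1p,\qquad \rho+\frac1p=\frac2{p-1},\qquad \kappa=n-\rho p=n+1-2p'.
\end{equation}
By (\ref{a}), for every $\delta>0$,
\begin{equation}\label{M}
\Big(\frac{M(t)}{M(s)}\Big)^{\pm1}\le C_\delta\Big(\frac{1+t}{1+s}\Big)^\delta,\qquad0\le s\le t .
\end{equation}
In particular $M(s)\approx M(t)$ when $1+s\approx1+t$. We use this without comment.

\begin{lem}\label{phase}
There are $s_0>1$ and a smooth function $S\ge0$ on $\R^n$ with the following properties. The set $\{S\ge s_0\}=\{|x|\ge s_0\}$ is diffeomorphic to $[s_0,\infty)\times\Sp^{n-1}$, with $s=S$ as first coordinate. On this set $S\approx|x|$, the metric $g_1^{-1}$ has the form
\begin{equation}\label{polar}
ds^2+h_s,\qquad \p_sh_s=\big(2/s+O(s^{-1-\alpha})\big)h_s\ \text{ as quadratic forms},
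\end{equation}
and
\begin{equation}\label{eik}
\sum g^{ij}\p_iS\,\p_jS=1+O(S^{-1-\alpha}),\qquad \Delta_gS=\frac{n-1}S+O(S^{-1-\alpha}).
\end{equation}
\end{lem}

\begin{proof}
Near infinity $g_1^{-1}$ is a metric with Christoffel symbols $O(|x|^{-1-\alpha})$ and curvature $O(|x|^{-2-\alpha})$. Let $x(s)$, $s\ge s_0$, be a unit speed geodesic leaving the sphere $|x|=s_0$ along the outer normal. Then $(|x|^2)'=2s_0(1+O(s_0^{-\alpha}))$ initially, and $(|x|^2)''=2+O(s_0^{-\alpha})$. For large $s_0$, therefore, $|x(s)|$ increases and is comparable to $s$.

In a parallel frame, the shape operator $\Pi$ of the parallel hypersurfaces satisfies $\Pi'+\Pi^2=O(s^{-2-\alpha})$. Thus $Z=\Pi-I/s$ obeys
\[
(s^2Z)'=-s^2Z^2+O(s^{-\alpha}),\qquad Z(s_0)=O(s_0^{-1-\alpha}).
\]
A bound $|Z|\le As^{-1-\alpha}$ implies $|Z|\le C(1+A^2s_0^{-\alpha})s^{-1-\alpha}$. By continuity, $Z=O(s^{-1-\alpha})$ for all $s\ge s_0$ if $s_0$ is large. So there are no focal points, and the normal exponential map is a proper local diffeomorphism onto $\{|x|\ge s_0\}$. It is a covering with one sheet, because boundary points have one preimage. This defines $S$ and proves (\ref{polar}). We extend $S$ smoothly with $0\le S<s_0$ in $|x|<s_0$.

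Since $\nabla S=O(1)$ and $\nabla^2S=O(1/S)$, the terms coming from $g_2$, $m$ and $\det g_1$ contribute $O(S^{-1-\alpha})$ to (\ref{eik}).
\end{proof}

It follows that $\{s\le S\le s+1\}$ has volume $O((1+s)^{n-1})$. Integrating the first relation of (\ref{eik}) along curves gives $S(x)\le d_g(x,0)+C$. Hence every solution satisfies, with a fixed $R_1$,
\begin{equation}\label{zeta}
\zeta(x,t):=t+R_1-S(x)\ge1\quad\text{on }{\rm supp}\,u .
\end{equation}

\begin{lem}\label{eigen}
For $0<\la\le1$ there is a solution of $\Delta_g\vp_\la=\la^2\vp_\la$ in $\R^n$ such that, uniformly in $\la$ and $x$,
\[
\vp_\la\approx(1+\la S)^{-\rho}e^{\la S}.
\]
\end{lem}

\begin{proof}
Let $\sigma=\la S$. Since $\la^{-1}S^{-1-\alpha}\le\sigma^{-1-\alpha}$, (\ref{eik}) gives, for fixed $\gamma$ and $\sigma\ge s_0$,
\[
(\la^{-2}\Delta_g-1)\sigma^{-\rho-\gamma}e^{\pm\sigma}
=\sigma^{-\rho-\gamma}e^{\pm\sigma}\big(\mp2\gamma/\sigma+O(\sigma^{-1-\alpha})\big).
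\]
Define
\[
\overline\psi=\sigma^{-\rho}e^\sigma(1+\sigma^{-\alpha/2}),\quad
\underline\psi=\sigma^{-\rho}e^\sigma(1-\sigma^{-\alpha/2}),\quad
\psi_-=\sigma^{-\rho}e^{-\sigma}(1-\sigma^{-\alpha/2}).
\]
For a large $A$ independent of $\la$, the functions $\overline\psi,\psi_-$ are supersolutions and $\underline\psi$ is a subsolution of $\la^2-\Delta_g$ in $\sigma\ge A$. We may also assume that $\psi_-(2A)\le\psi_-(A)/2$, and that $\underline\psi\ge2\underline\psi(A)$ for $\sigma\ge2A$.

For $N>2A$, solve $\Delta_g\vp=\la^2\vp$ in $\{\sigma<N\}$ with boundary value $N^{-\rho}e^N$. Then $\vp>0$. With $b=\max_{\sigma\le A}\vp$, the maximum principle gives
\[
\underline\psi-\underline\psi(A)\le\vp\le\overline\psi+b\,\psi_-/\psi_-(A),\qquad A\le\sigma\le N .
\]
It also gives $b\le\max_{\sigma=2A}\vp\le\overline\psi(2A)+b/2$, so $b\lesssim1$. A subsequential limit as $N\to\infty$ satisfies the upper bound everywhere and the lower bound for $\sigma\ge2A$. The lower bound for $\sigma\le2A$ follows from Harnack's inequality \cite[Theorem 8.20]{GT} for $\vp_\la(x/\la)$ on a fixed ball, since the rescaled equation has uniformly bounded and uniformly elliptic coefficients.
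\end{proof}

The next lemma gives the exact dependence of the time factor on the damping.

\begin{lem}\label{ode}
Let $0<\la\le1$ and $\tau=1/\la$.

(i) There is a solution $y_\la\ge0$ of $(M^2y')'=\la^2M^2y$ with $y_\la(0)=1$ such that
\[
y_\la(t)+|y_\la'(t)|\le C_\la\frac{e^{-\la t}}{M(t)},\qquad
\la^{3/2}\lesssim\beta_\la:=-y_\la'(0)\lesssim\la^{1/2}.
\]

(ii) Let $U''+aU'-\la^2U=F\ge0$ on $[0,T)$ and $|U(0)|+|U'(0)|\le\e$. There is $C_0$, independent of $\la$ and $\e$, such that $\Gamma:=\int_0^\tau M^2F\,dt\ge C_0\e\tau^{\kappa/4}$ implies
\[
U(t)\gtrsim\frac{\tau\Gamma e^{\la t}}{M(\tau)M(t)},\qquad3\tau\le t<T,
\]
uniformly in $\la$.
\end{lem}

\begin{proof}
(i) Let $y$ minimize $\int_0^\infty M^2(y'^2+\la^2y^2)dt$ subject to $y(0)=1$. It is nonnegative and solves the equation. The function $D=-M^2yy'$ is integrable, and
\[
D'=-M^2(y'^2+\la^2y^2)\le-2\la D .
\]
Hence $\beta_\la=D(0)$ is the minimum value, and $\int_t^\infty M^2(y'^2+\la^2y^2)=D(t)\le\beta_\la e^{-2\la t}$. Sobolev's inequality on $[t,t+1]$, applied to $y$ and $M^2y'$, gives the pointwise bounds. The trial function $e^{-\la t}$ shows that $\beta_\la\lesssim\la^{1/2}$. For the lower bound, note that $M^2\gtrsim\la^{1/2}$ on $[0,\tau]$ and $\int_0^\tau(y'^2+\la^2y^2)\gtrsim\la y(0)^2$.

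(ii) Write $U=U_1+U_2$, where $U_1$ solves the homogeneous equation and $U_2$ has zero data. From
\[
M(t)^2U_1'(t)=U'(0)+\la^2\int_0^tM^2U_1\,ds
\]
and (\ref{M}) we get $|U_1'(t)|\lesssim\e\tau^{\kappa/8}+\la\sup_{[0,t]}|U_1|$ for $t\le2\tau$. By Gronwall's inequality, $\la|U_1|+|U_1'|\lesssim\e\tau^{\kappa/8}$ there.

The Volterra equation for $U_2$ has a nonnegative kernel. So $U_2\ge0$, and $M^2U_2'\ge\Gamma$ on $[\tau,2\tau]$. If $C_0$ is large, it follows that
\[
\la U(2\tau),\ U'(2\tau)\gtrsim\Gamma/M(\tau)^2 .
\]
From then on $U$ and $U'$ stay positive, and
\[
(M^2UU')'=M^2(U'^2+\la^2U^2+FU)\ge2\la M^2UU'.
\]
Thus $M^2UU'\gtrsim\tau\Gamma^2M(\tau)^{-2}e^{2\la t}$ for $t\ge2\tau$. Integrating $UU'$ over $[t-\tau,t]$ completes the proof.
\end{proof}

The last lemma replaces the sign condition on the data.

\begin{lem}\label{key}
Under the assumptions of Theorem \ref{thm1}, there are $\la\in(0,1]$ and a solution of $\Delta_g\vp=\la^2\vp$ such that $|\vp|\le C\vp_\la$ and
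\[
c_0:=\int(u_1+\beta_\la u_0)\vp\,m\,dx>0 .
\]
In case (i) one can take $\vp>0$.
\end{lem}

\begin{proof}
In case (i), take $\la=1$ and $\vp=\vp_1$. Case (ii) is proved in Section 5.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We shall need the local Strichartz estimate. Let $q_*=2(n+1)/(n-1)$, and let $g,m$ be smooth. If $v_{tt}-\Delta_gv+av_t=F$ on $[0,t]$, where $t\le t_1$ and $v$ is supported in a fixed compact set, then
\begin{equation}\label{str}
\|v\|_{L^{q_*}_{x,t}}+\|(v,v_t)\|_{C(H^{1/2}\times H^{-1/2})}
\le C(t_1)\big(\|(v,v_t)(0)\|_{H^{1/2}\times H^{-1/2}}+\|F\|_{L^{q_*'}_{x,t}}\big).
\end{equation}
See \cite{MSS}; first order terms are absorbed by Gronwall's inequality, as in \cite[Section 2]{LW2}. Note that $pq_*'<q_*$.

Let $u$ be a solution on $[0,T)$, with $24<T<\infty$ and $\e\le\e_0$. If $\Delta_g\vp=\la^2\vp$, then $U(t)=\int u\vp\,m\,dx$ is of class $C^2$ and
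\begin{equation}\label{U}
U''+aU'-\la^2U=\int|u|^p\vp\,m\,dx .
\end{equation}
We work with the functionals
\[
G(t)=\int_0^tM(s)^2\|u(s)\|_p^p\,ds,\qquad B(t)=\frac{G(t)}{t^\kappa M(t)},\qquad N(t)=M(t)^{p-1}B(t).
\]
For $t\ge1$ the definitions give
\begin{equation}\label{BN}
B(t)\lesssim B(s)\ \text{ if }t\le s\le6t,\qquad
N(t)\gtrsim M(t)^pt^{-\kappa}\int_{t/2}^t\|u(s)\|_p^p\,ds .
\end{equation}

\begin{lem}\label{basic}
For $1\le t<T/2$ we have $B(t)^p\lesssim N(t)$. Moreover, uniformly in $\tau\ge1$,
\begin{equation}\label{hardy}
\Big(e^{-t/\tau}\int|u|\vp_{1/\tau}\,dx\Big)^p\lesssim
\tau^{p(1+\kappa)}t^{1-\kappa}\int|u|^p\Big(\frac\zeta\tau\Big)^{\frac{p-1}2}e^{-\zeta/(2\tau)}dx .
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $\xi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
\theta(s)=\int_t^sM^{-2}\Big/\int_t^{2t}M^{-2},\qquad\chi=\xi(\theta)^{2p'}.
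\]
Since $M^2\theta'$ is constant, $(M^2\chi')'$ is supported in $[t,2t]$ and is $O(M^2t^{-2}\chi^{1/p})$. Multiply (\ref{U}), with $\vp=1$ and $\la=0$, by $M^2\chi$ and integrate. For $I=\int\chi M^2\|u\|_p^p\,ds$, H\"older's inequality yields
\[
I\lesssim1+t^{-2}I^{1/p}\big(M(t)^2t^{n+1}\big)^{1/p'}.
\]
By (\ref{id}) and (\ref{M}), $G(t)\le I\lesssim M(t)^2t^\kappa$. That is, $B\lesssim M$, which is the first claim.

Next, $1+t/\tau\le(1+S/\tau)(1+\zeta/\tau)$ on the support of $u$. Lemma \ref{eigen} therefore gives
\begin{equation}\label{ptw}
e^{-t/\tau}\vp_{1/\tau}\lesssim(1+t/\tau)^{-\rho}e^{-\zeta/(2\tau)}\quad\text{on }{\rm supp}\,u .
\end{equation}
Summing over unit shells, we find $\int_{\zeta\ge1}(\zeta/\tau)^{-1/2}e^{-\zeta/(2\tau)}dx\lesssim t^{n-1}\tau$. Now (\ref{hardy}) follows from H\"older's inequality, because $(\tau/t)^{\rho p}(t^{n-1}\tau)^{p-1}=\tau^{p(1+\kappa)}t^{1-\kappa}$.
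\end{proof}

\begin{prop}\label{frame}
For $6\le t<T/2$,
\[
\int_1^tB(\tau)^p\frac{d\tau}\tau+\sup_{[1,t]}B^p\lesssim N(t)+\e^p .
\]
\end{prop}

\begin{proof}
Let $E$ be the set of $\tau\in[1,t/6]$ with $B(\tau)\ge C_1\e\tau^{-\kappa/2}$. For $\tau\in E$ we have $G(\tau)\gtrsim C_1\e\tau^{\kappa/4}$. Also $\vp_{1/\tau}\gtrsim1$ everywhere, and $\vp_{1/\tau}\lesssim1$ on the support of the data. If $C_1$ is large, Lemma \ref{ode}(ii) applies to (\ref{U}) and gives
\[
e^{-s/\tau}\int|u(x,s)|\vp_{1/\tau}\,dx\gtrsim\frac{\tau^{1+\kappa}B(\tau)}{M(s)},\qquad t/2\le s\le t .
\]
Insert this into (\ref{hardy}), cancel $\tau^{p(1+\kappa)}$, and integrate over $E$ with respect to $d\tau/\tau$. The integral of the weight in (\ref{hardy}) over all $\tau>0$ is a constant, so
\[
\int_EB(\tau)^p\frac{d\tau}\tau\lesssim M(s)^ps^{1-\kappa}\|u(s)\|_p^p .
\]
The average of the right side over $[t/2,t]$ is $O(N(t))$ by (\ref{BN}). The set $[1,t/6]\setminus E$ contributes $O(\e^p)$ to the integral. On $[t/6,t]$ we have $B^p\lesssim B(t)^p\lesssim N(t)$. Finally, $B(\tau)^p\lesssim\int_\tau^{2\tau}B(s)^p\,ds/s$ for $\tau\le t/2$, which bounds the supremum.
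\end{proof}

\begin{prop}\label{seed}
We have $N(t)\gtrsim\e^p$ for $6\le t<T/2$, provided in case (ii) that $\e_0$ is small.
\end{prop}

\begin{proof}
Fix $t$. We may assume that $N(t)\le\e^p$. Then $B\lesssim\e$ on $[1,t]$ by Proposition \ref{frame}. Take $\la,\vp$ from Lemma \ref{key}, and let $y=y_\la$. By (\ref{U}),
\[
J(s):=M^2(yU'-y'U)(s)=c_0\e+\int_0^sM^2y\int|u|^p\vp\,m\,dx\,ds' .
\]
We claim that $J\ge c_0\e/2$ on $[0,t]$. This is clear in case (i), where $\vp>0$.

In case (ii), (\ref{ptw}) gives $|y\vp|\lesssim M^{-1}(1+s)^{-\rho}$ on the support of $u$. Let $t_1\ge1$ and split $[t_1,t]$, if it is nonempty, into dyadic intervals. Since $\rho-\kappa=1/p$,
\[
|J(s)-c_0\e|\lesssim\int_0^t\frac{G'(s')\,ds'}{M(s')(1+s')^\rho}\lesssim G(\min(t,t_1))+t_1^{-1/p}\e ,
\]
with constants independent of $t_1$. Fix $t_1$ so that the last term contributes at most $c_0\e/4$.

By Sobolev's embedding, $X(s)=\|u\|_{L^{q_*}(\R^n\times[0,s])}$ is finite and continuous. By (\ref{str}), $X\le C\e+CX^p$ for $s\le\min(t,t_1)$. For small $\e$ this gives $X\lesssim\e$, and hence $G(\min(t,t_1))\lesssim\e^p$. The claim follows.

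Now let $[s,s+1]\subset[t/2,t]$, and let $\chi\ge0$ be a translate of a fixed bump function, supported in this interval. Then
\[
\frac{\e}{M(t)^2}\lesssim\int\chi M^{-2}J=-\int(\chi'y+2\chi y')U
\lesssim\frac1{M(t)}\int_s^{s+1}e^{-\la s'}|U(s')|\,ds'.
\]
By (\ref{hardy}) with $\tau=1/\la$, we obtain $\e^p\lesssim M(t)^pt^{1-\kappa}\int_s^{s+1}\|u\|_p^p$. Sum over $\lfloor t/2\rfloor$ disjoint intervals and use (\ref{BN}).
\end{proof}

To finish, put $Y(t)=\e^p+\int_1^tB^p\,d\tau/\tau$. The two propositions give $Y\lesssim N=M^{p-1}B$, that is,
\[
tY'(t)\gtrsim M(t)^{-p(p-1)}Y(t)^p,\qquad6\le t<T/2 .
\]
Therefore
\[
\Lambda(T)\lesssim1+\int_6^{T/2}M^{-p(p-1)}\frac{dt}t\lesssim1+Y(6)^{1-p}\lesssim\e^{-p(p-1)} .
\]
The final bound is trivial for $T\le24$. Letting $T\uparrow T_\e$ proves (\ref{upper}). \qed

\section{Proof of Theorem \ref{thm2}}

We may assume that $T\ge2$. Write $r=|x|$. The forward fundamental solution of $\Box=\p_t^2-\Delta$ is $c_n\chi_+^{-\rho}(t^2-r^2)$ for $t>0$ \cite[Section 6.2]{H}. Here $\chi_+^{-\rho}$ is a distribution on $\R$ which is homogeneous of degree $-\rho$ and supported in $[0,\infty)$. We denote convolution with this solution by $\Box^{-1}$. Free waves with $C_0^\infty$ data are
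\begin{equation}\label{free}
O\big((1+|t|+r)^{-\rho}(1+||t|-r|)^{-\rho}\big).
\end{equation}

\subsection{A dyadic Strichartz estimate}

Let $q=p+1$, so that $\rho(1-2/q)=1/p$. In the cone $t>r$ write $(x,t)=e^\tau P$, where $P$ lies on the unit hyperboloid $\Hy^n$. Then
\[
\Box=e^{-(\rho+2)\tau}(\p_\tau^2+D^2)e^{\rho\tau},\qquad
D^2=-\Delta_{\Hy^n}-\rho^2\ge0,\qquad dx\,dt=e^{(n+1)\tau}dP\,d\tau .
\]
For $\tau>0$ the operator $\mathcal S(\tau)=D^{-1}\sin\tau D$ has the kernel $c_n'\chi_+^{-\rho}(\cosh\tau-\cosh d)$, where $d$ is the hyperbolic distance. The following bound is a version of \cite[Theorem 3]{Ta} without a polynomial factor for large $\tau$. Such a factor would spoil the exponent in the lifespan.

\begin{lem}\label{disp}
For $\tau>0$, $\ \|\mathcal S(\tau)\|_{L^{q'}\to L^q}\lesssim e^{-\tau/p}(1+\tau^{2/q-2/p})$.
\end{lem}

\begin{proof}
Take $\chi\in C_0^\infty(-1,1)$ with integral $1$. For $i\ge0$ put
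\[
\eta_i=2^{-i-1}\min(1,\tau),\qquad\mathcal S_i=\int\chi(\sigma)\mathcal S(\tau+\eta_i\sigma)\,d\sigma .
\]
By the spectral theorem, $\|\mathcal S_i-\mathcal S(\tau)\|_{L^2\to L^2}\lesssim\eta_i$. In the variable $\cosh(\tau+\eta_i\sigma)$, the measure $\chi\,d\sigma$ is a normalized bump function of width $\eta_i\sinh\tau$, with uniform bounds on its rescaled derivatives. The convolution of $\chi_+^{-\rho}$ with a unit bump is bounded. By homogeneity, the kernel of $\mathcal S_i$ is $O((\eta_i\sinh\tau)^{-\rho})$. The Riesz--Thorin theorem gives
\[
\|\mathcal S_{i+1}-\mathcal S_i\|_{L^{q'}\to L^q}\lesssim\eta_i^{2/q-1/p}(\sinh\tau)^{-1/p},
\]
which is summable since $2/q>1/p$. For $\tau\le1$, the operator $\mathcal S_0$ satisfies the bound with $i=0$, because its $L^2$ norm is $O(\tau)$.

For $\tau>1$, the operator $\mathcal S_0$ is dominated by a multiple of $\mathcal Af(P)=e^{-\rho\tau}\int_{d(P,P')\le\tau+1}f(P')\,dP'$. We adapt a counting argument of Naor and Tao \cite{NT} for trees. Use the half-space model $\{(y,z):y\in\R^{n-1},z>0\}$, with volume $z^{-2\rho}dy\,dz/z$. There $d\le\tau+1$ implies $|y-y'|^2\lesssim e^\tau zz'$. Hence the part of the ball about $(y,z)$ on which $z'\ge\Theta z$ has volume $O(e^{\rho\tau}\Theta^{-\rho})$.

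Let $E,E'$ be sets of finite measure. Split $E\times E'$ according to whether $z'\ge\Theta z$ or $z>\Theta^{-1}z'$. This gives
\[
\int_{E'}\mathcal A1_E\lesssim\inf_{\Theta>0}\big(\Theta^{-\rho}|E|+\Theta^\rho|E'|\big)=2\sqrt{|E||E'|}.
\]
So $\mathcal A$ is of restricted weak type $(2,2)$, uniformly in $\tau$. It also maps $L^1$ to $L^\infty$ with norm $e^{-\rho\tau}$. Real interpolation \cite[Section 5.3]{BL} gives $\|\mathcal A\|_{L^{q'}\to L^q}\lesssim e^{-\tau/p}$.
\end{proof}

For integers $0\le k\le j$ define
\[
D_{jk}=\{2^j\le t+r<2^{j+1},\ 2^k\le t-r<2^{k+1}\},\qquad\omega=(t^2-r^2)^{1/(pq)},
\]
\[
[f]_{jk}=\|\omega f\|_{L^q(D_{jk})},\qquad[f]^*_{jk}=[f]_{jk}+\sum_\Omega[\Omega f]_{jk},
\]
where $\Omega$ runs over the rotations $x_i\p_l-x_l\p_i$. Since $|D_{jk}|\lesssim2^{nj+k}$, (\ref{id}) gives
\begin{equation}\label{model}
[(t^2-r^2)^{-\rho}]_{jk}\lesssim2^{-(n-1)k/q},\qquad[t^{-2/(p-1)}]_{jk}\lesssim2^{-(j-k)/p}.
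\end{equation}

\begin{prop}\label{block}
There is $\delta>0$ with the following property. If $F$ is supported in $D_{j'k'}$ and $|F|\le|f|^{p-1}|h|$, then, uniformly in all indices,
\[
[\Box^{-1}F]_{jk}\lesssim2^{-\delta|k-j'|}\big([f]^*_{j'k'}\big)^{p-1}[h]_{j'k'} .
\]
\end{prop}

\begin{proof}
The norms $\|\omega w\|_{q}$ and $\|\omega^pF\|_{q'}$ are the norms of $e^{(\rho+1/p)\tau}w$ in $L^q(dP\,d\tau)$ and of $e^{(\rho+2+1/p)\tau}F$ in $L^{q'}(dP\,d\tau)$. If $w=\Box^{-1}F$, the first function is the convolution in $\tau$ of the second with $e^{\tau/p}\mathcal S(\tau)1_{\tau>0}$. By Lemma \ref{disp}, the norm of this kernel is bounded in $L^{q/2}$ on unit intervals, because $(2/p-2/q)q/2=1/p<1$. On each block, $\tau$ ranges over an interval of length $\log2$. Young's inequality gives, for any $F$ supported in $D_{j'k'}$,
\begin{equation}\label{slab}
[\Box^{-1}F]_{jk}\lesssim\|\omega^pF\|_{q'}.
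\end{equation}
By H\"older's inequality the right side is at most $[f]_{j'k'}^{p-1}[h]_{j'k'}$. This settles the case $|k-j'|\le1$.

For the other cases, let $(x,t)\in D_{jk}$ and $(x',t')\in D_{j'k'}$. If $k\ge j'+2$, then $(t-t')^2-|x-x'|^2\gtrsim t^2-r^2$. Hence $|\Box^{-1}F|\lesssim(t^2-r^2)^{-\rho}\|F\|_1$ on $D_{jk}$. Also $\|F\|_1\lesssim2^{(n-1)j'/q}\|\omega^pF\|_{q'}$. By (\ref{model}) we gain the factor $2^{-(n-1)(k-j')/q}$.

Finally, let $j'\ge k+2$. The two points interact only if $|x-x'|\le t-t'$. This forces $k'\le k$ and $j'\le j$, so $r\approx2^j$ and $r'\approx2^{j'}$. With $\theta=x/r$ and $\theta'=x'/r'$, it also forces
\[
rr'|\theta-\theta'|^2\le(t+r-t'-r')(t-r-t'+r')\lesssim2^{j+k}.
\]
Thus $|\theta-\theta'|\le C\vartheta$, where $\vartheta=2^{(k-j')/2}$.

Partition $\Sp^{n-1}$ into cells of diameter $O(\vartheta)$ whose $C\vartheta$-neighbourhoods $\Sigma$ have bounded overlap. Let $D_\Sigma$ be the part of $D_{j'k'}$ with $\theta'\in\Sigma$. Over each cell, only $F1_{D_\Sigma}$ contributes to $\Box^{-1}F$ on $D_{jk}$. By (\ref{slab}),
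\[
[\Box^{-1}F]_{jk}^q\lesssim\sum_\Sigma\|\omega f\|_{L^q(D_\Sigma)}^{(p-1)q}\|\omega h\|^q_{L^q(D_\Sigma)}
\lesssim\sup_\Sigma\|\omega f\|_{L^q(D_\Sigma)}^{(p-1)q}\ [h]_{j'k'}^q .
\]
Choose $\ell>q$ with $W^{1,q}(\Sp^{n-1})\subset L^\ell(\Sp^{n-1})$. H\"older's inequality on $\Sigma$ gives
\[
\|\omega f\|_{L^q(D_\Sigma)}\lesssim\vartheta^{(n-1)(1/q-1/\ell)}[f]^*_{j'k'},
\]
which is the required gain.
\end{proof}

\subsection{Case (i)}

The function $w=Mu$ should solve
\[
\Box w=Vw+M^{1-p}|w|^p,\qquad V=\frac{a'}2+\frac{a^2}4=o(t^{-2}),
\]
with $C_0^\infty$ data of size $\e$. Translate time so that the data are given at $t_0=R+1$. We consider functions on $t_0\le t\le t_0+T$ supported in $t-r\ge1$, with the norms
\[
\|w\|=\Big(\sum_k\sup_j\,[w]_{jk}^p\Big)^{1/p},\qquad\|w\|_*=\sum_Z\|Zw\|,\quad Z\in\{1,\p_{x_i},\Omega\}.
\]
By (\ref{free}) and (\ref{model}), the free wave $w_0$ with the data of $w$ satisfies $\|w_0\|_*\lesssim\e$.

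Suppose that $|F|\le M^{1-p}|f|^{p-1}|h|$. Apply Proposition \ref{block} to each block and sum in $k'$ by H\"older's inequality:
\[
\sup_j\,[\Box^{-1}F]_{jk}\lesssim\|f\|_*^{p-1}\|h\|\sum_{1\le2^{j'}\le2(T+t_0)}2^{-\delta|k-j'|}M(2^{j'})^{1-p}.
\]
The sum of $M(2^{j'})^{-p(p-1)}$ over this range is $O(\Lambda(T))$. Taking the $\ell^p$ norm in $k$, we obtain
\begin{equation}\label{nl}
\|\Box^{-1}F\|\lesssim\Lambda(T)^{1/p}\|f\|_*^{p-1}\|h\| .
\end{equation}

Next let $\mathcal Vw=\Box^{-1}(Vw)$. For a time interval $I$, put
\[
f_I=|V|^{1/(p-1)}1_I,\qquad\gamma_I=\sup_{j,k}2^{(j-k)/p}[f_I]_{jk}.
\]
Since $\Omega f_I=0$, Proposition \ref{block} gives
\[
\sup_j\,[\mathcal V(1_Iw)]_{jk}\lesssim\gamma_I^{p-1}\sum_{k'\le j'}2^{-\delta|k-j'|}2^{-(j'-k')/p'}[w]_{j'k'} .
\]
By Young's inequality for sequences, $\|\mathcal V(1_Iw)\|\lesssim\gamma_I^{p-1}\|w\|$.

By (\ref{model}), $\gamma_I$ is small for $I=[t_1,\infty)$ with $t_1$ large. It is also small for short intervals $I\subset[t_0,t_1]$, as only finitely many blocks are involved. So $[t_0,\infty)$ splits into finitely many intervals, independent of $T$, with $\|\mathcal V1_I\|\le1/2$ for each. By causality, $\mathcal V$ is triangular with respect to this partition. Solving on one interval after another, we see that $(1-\mathcal V)^{-1}$ is bounded uniformly in $T$. It commutes with every $Z$.

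Consider the map
\[
w\mapsto(1-\mathcal V)^{-1}\big(w_0+\Box^{-1}(M^{1-p}|w|^p)\big)
\]
on the set $\{\|w\|_*\le C_2\e\}$. This set is complete for the metric $\|w-\tilde w\|$, by weak lower semicontinuity. We have
\[
\big|Z|w|^p\big|\le p|w|^{p-1}|Zw|,\qquad\big||w|^p-|\tilde w|^p\big|\le p(|w|^{p-1}+|\tilde w|^{p-1})|w-\tilde w| .
\]
By (\ref{nl}), the map is a contraction of this set if $C_2$ is large and $\Lambda(T)^{1/p}\e^{p-1}$ is small.

For the fixed point, $\Box w$ and $\nabla_x\Box w$ have bounded support and lie in $L^{q'}$, hence in $L^{q_*'}$. By (\ref{str}), $(w,w_t)\in C(H^{3/2}\times H^{1/2})$. Thus $u=w/M$ is a solution on $[0,T)$.

\subsection{Case (ii)}

Now $\Lambda(T)\approx\log T$. Let $W(t)=|\nabla|^{-1}\sin t|\nabla|$. For radial $f$ and $t>0$, integration of the fundamental solution over spheres gives (compare \cite{LS})
\[
r^\rho W(t)f(r)=\int_0^\infty\Phi(z)\,r'^\rho f(r')\,dr',\qquad z=\frac{r^2+r'^2-t^2}{2rr'},
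\]
where $\Phi(z)=c\int\chi_+^{-\rho}(y-z)(1-y^2)_+^{\rho-1}dy$. This function vanishes for $z>1$ and is $O(|z|^{-\rho})$ for $z<-2$. The Fourier transforms of the two factors are $O(|\xi|^{\rho-1})$ and $O(|\xi|^{-\rho})$ at infinity. By the Hausdorff--Young inequality, $\Phi\in L^\ell_{\rm loc}$ for all $\ell<\infty$. Since $|dt/dz|=rr'/t\lesssim\min(r,r')\min(1,1-z)^{-1/2}$ for $z<1$,
\begin{equation}\label{ker}
\|\Phi(z)\|_{L^\ell_t}\lesssim\min(r,r')^{1/\ell},\qquad\max(1,1/\rho)<\ell<\infty .
\end{equation}
This range contains $p$.

Put $b=(p-1)(n+1)/2=p+1/p$. For radial functions on $\R^n\times\R$ we now define
\[
\|u\|=\sup_{r>0}\,r^\rho\Big(\min(1,r)^{-1/p^2}\|u(r,\cdot)\|_{L^p(\R)}+\|u(r,\cdot)\|_{L^b(\R)}\Big).
\]
Functions on $[0,T]$ are extended by zero. By (\ref{free}), the free wave with our data has norm $O(\e)$. We claim that for radial $F$ supported in $r\le T+R$, with $|F|\le|f|^{p-1}|h|$,
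\begin{equation}\label{rad}
\Big\|\int W(t-s)F(s)\,ds\Big\|\lesssim(\log T)^{1/p}\|f\|^{p-1}\|h\| .
\end{equation}

Normalize $\|f\|=\|h\|=1$. Let $r^{-\rho}v_k$ be the contribution of $2^k\le r'<2^{k+1}$, where $k\in{\bf Z}$. By (\ref{id}), the integral of $r'^\rho|F|\,dr'ds$ over this region is $O(\max(1,2^k)^{-1/p})$. By (\ref{ker}),
\[
\|v_k(r,\cdot)\|_{L^\ell}\lesssim\min(r,2^k)^{1/\ell}\max(1,2^k)^{-1/p}.
\]
For $\ell=b$ the sum over $k$ is $O(1)$. For $\ell=p$ and $r\le1$ it is $O(r^{1/p}\log(2/r))=O(r^{1/p^2})$. For $\ell=p$ and $r>1$, the terms with $k\le0$ add up to $O(1)$. The remaining $O(\log T)$ terms satisfy $\|v_k\|_{L^\ell}\lesssim2^{k(1/\ell-1/p)}$ for two exponents $\ell_0<p<\ell_1$. By the $J$-method for $L^p=(L^{\ell_0},L^{\ell_1})_{\theta,p}$ \cite[Sections 3.2 and 5.2]{BL}, their sum has $L^p$ norm $O((\log T)^{1/p})$. This proves (\ref{rad}).

The damping is treated by time reflection, an idea which underlies Kac's representation of the telegraph equation \cite{Kac}. Let $\Box u+au_t=F$, and let $u^s$ be the free wave with the Cauchy data of $u$ at time $s$. Since $2W(t-s)u_t(s)=u^s(t)-u^s(2s-t)$,
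\[
u^s(t)=u^0(t)+\int_0^sW(t-\sigma)F(\sigma)\,d\sigma-\frac12\int_0^sa(\sigma)\big(u^\sigma(t)-u^\sigma(2\sigma-t)\big)d\sigma .
\]
The norm is invariant under $t\mapsto2\sigma-t$. Iterating this equation and using (\ref{rad}), we get
\[
\sup_s\|u^s\|\lesssim e^{\|a\|_{L^1}}\big(\|u^0\|+(\log T)^{1/p}\|f\|^{p-1}\|h\|\big).
\]
Setting $s=t$ in the equation gives the same bound for $\|u\|$. Indeed, the proof of (\ref{rad}) uses only $|\Phi|$, so the cutoff $\sigma<t$ is harmless.

Consequently, if $(\log T)^{1/p}\e^{p-1}$ is small, the Picard iterates $u^{(i)}$ of (\ref{main}) converge in this norm. Since $n-\rho b=1/p^2>0$, they converge in $L^b(\R^n\times[0,T])$. We can therefore split $[0,T]$ into finitely many intervals $I_l$ on which $|u^{(i)}|^{p-1}$ is small in $L^{(n+1)/2}$, uniformly in $i$.

Let $X_{i,l}$ be the norm of $(u^{(i)},\nabla_xu^{(i)})$ in $L^{q_*}(\R^n\times I_l)$. By (\ref{str}) and H\"older's inequality, $X_{i+1,l}\le C+\frac12\sum_{l'\le l}X_{i,l'}$, where $C$ may depend on $T$. Induction on $l$ shows that these norms are bounded in $i$. The limit thus has $u,\nabla_xu\in L^{q_*}$, and by (\ref{str}) it is a solution on $[0,T)$. \qed

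\section{Proof of Lemma \ref{key}}

Assume that $g_2=0$ and $m$ is smooth. Integrals over level sets of $S$ are taken with the measure induced by $m\,dx$ through the coarea formula. Constants may now depend on $\la$. The following lemma is proved by the methods of Kato \cite{Kato} and Agmon and Nirenberg \cite{AN}.

\begin{lem}\label{rellich}
Let $\la>0$, and let $v\in H^1(\R^n)$ satisfy $\Delta_gv=\la^2v$ outside a compact set. If $v$ does not have compact support, then $e^{2\la s}\int_{S=s}v^2$ has a positive limit as $s\to\infty$.
\end{lem}

\begin{proof}
Throughout, $s$ is large and $\eta=s^{-1-\alpha}$. In the coordinates (\ref{polar}), write $m\,dx=s^{n-1}ds\,d\sigma_s$. Then $\p_s(d\sigma_s)=\theta\,d\sigma_s$ with $\theta=O(\eta)$, and
\[
\Delta_g=\p_s^2+\Big(\frac{n-1}s+\theta\Big)\p_s-L,\qquad(Lf,f)=\int|\nabla f|_{h_s}^2\,d\sigma_s .
\]
Inner products and norms are those of $L^2(d\sigma_s)$. The function $f=s^\rho e^{\la s}v$ satisfies
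\[
f''+\theta f'=2\la f'+Lf+O(\eta)f .
\]
Put $H=\|f\|^2=e^{2\la s}\int_{S=s}v^2$, $D=-(f,f')$, $J=\|f'\|^2$ and $Q=(Lf,f)$. Differentiation and (\ref{polar}) give
\begin{equation}\label{sys}
\begin{gathered}
H'=-2D+O(\eta)H,\qquad D'=2\la D-J-Q+O(\eta)H,\\
(Q-J)'=-4\la J-\frac2sQ+O(\eta)\big(Q+J+\sqrt{HJ}\big).
\end{gathered}
\end{equation}
By Green's formula and the assumption on $v$,
\[
0<I(s):=\int_{S>s}(|\nabla v|_g^2+\la^2v^2)\,m\,dx=-\int_{S=s}v\,\p_sv=e^{-2\la s}\big(D+(\la+\rho/s)H\big).
\]
In particular $H>0$. Since $\Delta_gS>0$, we also have
\begin{equation}\label{trace}
\la\int_{S=s}v^2\le2\la\int_{S>s}|v\,\p_sv|\,m\,dx\le I(s).
\end{equation}
Define $\nu=D/H$, $X=Q/H\ge0$ and $Y=J/H-\nu^2\ge0$. Then (\ref{trace}) says that $\nu\ge-\rho/s$, and (\ref{sys}) gives
\begin{equation}\label{ric}
\nu'=2\la\nu+\nu^2-X-Y+O(\eta)(1+|\nu|).
\end{equation}
As $(\log H)'=-2\nu+O(\eta)$, it suffices to show that $\nu$ is integrable.

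We first show that $\nu$ is bounded. The function $E=e^{-2\la s}(Q-J-2\la D)$ is integrable, and by (\ref{sys})
\[
E'=e^{-2\la s}\Big(-\frac2sQ+O(\eta)(Q+J+H)\Big).
\]
Integrating from $s$ to infinity, we get $E\ge-C\eta I$. This means that $X-Y-\nu^2-2\la\nu\ge-C\eta(1+|\nu|)$. By (\ref{ric}),
\[
\nu'\le-2Y+C\eta(1+|\nu|).
\]
Since $\nu\ge-\rho/s$, it follows that $\nu$ is bounded and $Y$ is integrable.

Next, differentiate $X-Y=(Q-J)/H+\nu^2$. By (\ref{sys}) and (\ref{ric}),
\[
(X-Y)'=-4(\la+\nu)Y-\frac2sX+O(\eta)\big(X+Y+\sqrt Y+|\nu|\big).
\]
Using $Cs^{-\alpha}\sqrt Y\le\la sY+C'\eta$, we obtain
\[
\big(s(X-Y)\big)'\le-\tfrac12(X+Y)+Cs^{-\alpha}|\nu|+C\eta .
\]
On the other hand, (\ref{ric}) gives $|\nu|'\ge\la|\nu|-X-Y-C\eta$ almost everywhere. Hence
\[
\big(2s(X-Y)-|\nu|\big)'\le-\tfrac\la2|\nu|+C\eta .
\]
The function being differentiated is at least $-2sY-C$, and $\liminf sY=0$ because $Y$ is integrable. Therefore $\nu$ is integrable.
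\end{proof}

Suppose now that Lemma \ref{key} fails. Fix $\la\in(0,1]$, and set
\[
F=u_1+\beta_\la u_0,\qquad v=(\la^2-\Delta_g)^{-1}F\in H^1 .
\]
Comparison with the supersolution $\psi_-$ from the proof of Lemma \ref{eigen} gives $|v|\lesssim S^{-\rho}e^{-\la S}$ near infinity. For large $s$, solve $\Delta_g\vp^s=\la^2\vp^s$ in $\{S<s\}$ with boundary value $e^{2\la s}v$. By the maximum principle, $|\vp^s|\le C\vp_\la$, with $C$ independent of $s$. Green's formula gives
\[
\int F\vp^s\,m\,dx=e^{-2\la s}\int_{S=s}\vp^s\p_s\vp^s-e^{2\la s}\int_{S=s}v\,\p_sv
\ge\la e^{2\la s}\int_{S=s}v^2 ,
\]
where $\p_s$ is the normal derivative. Here the first boundary integral is the energy of $\vp^s$, so it is nonnegative, and the second is estimated by (\ref{trace}).

A subsequence of $\vp^s$ converges locally uniformly to a solution $\vp$ with $|\vp|\le C\vp_\la$. By our supposition, $\int F\vp\,m\,dx\le0$. Lemma \ref{rellich} then shows that $v$ has compact support. Let the data be supported in $|x|\le R_0$. By unique continuation \cite{Ar}, $v=0$ in the connected set $|x|>R_0$.

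Let $\mathcal R(z)$ be the Dirichlet resolvent $(z-\Delta_g)^{-1}$ in the ball $|x|<R_0+1$. We have shown that, for all $\la\in(0,1]$, the function $\mathcal R(\la^2)(u_1+\beta_\la u_0)$ vanishes in the shell $R_0<|x|<R_0+1$. For a test function $\chi$ supported in the shell, put
\[
k_i(z)=\int\chi\,\mathcal R(z)u_i\ m\,dx,\qquad i=0,1 .
\]
These functions are meromorphic in ${\bf C}$, and $k_1(\la^2)+\beta_\la k_0(\la^2)=0$. If $k_0\not\equiv0$, then $\beta_\la\sim C\la^{2l}$ as $\la\to0$, for some integer $l$ and some $C\ne0$. This contradicts the bounds $\la^{3/2}\lesssim\beta_\la\lesssim\la^{1/2}$ of Lemma \ref{ode}, whose constants are independent of $\la$.

So $k_0\equiv k_1\equiv0$ for every $\chi$. Taking residues, we see that the projections of $u_0$ and $u_1$ onto each Dirichlet eigenspace vanish in the shell. By unique continuation they vanish identically. Hence $u_0=u_1=0$, a contradiction. \qed

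\end{document}
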